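# Second-order regularity for degenerate Monge–Ampère equations: big forms, prescribed singularities, and the endpoint of Păun's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Păun proved that on a compact Kähler manifold, for a semipositive big form $\theta$ and quasi-psh functions $\psi_1,\psi_2$, the solution of $(\theta+dd^c\varphi)^n=e^{\psi_1-\psi_2}\omega^n$ is $C^{1,\gamma}$ outside an analytic set, for each $\gamma<1$. We prove the underlying Laplacian estimate on every compact complex manifold, for big forms that need be neither closed nor nef, and for solutions with prescribed singularities of Hölder type. We find the sharp Lelong number threshold for $C^{1,\gamma}$ regularity and reach the endpoint $\gamma=1$. An example on $\mathbb P^2$ shows that the Hölder condition cannot be dropped.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. Write $dd^c=i\partial\bar\partial$, and normalize Lelong numbers by $\nu(\log|z|,0)=1$. We study
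$$(\theta+dd^c\varphi)^n=f\,\omega^n,\qquad f=e^{\psi_1-\psi_2}\in L^p(X),\quad p>1,\tag{1}$$
where $\psi_1,\psi_2$ are arbitrary quasi-psh functions.

### Previous results

Păun [P] treated the case where $\omega$ is Kähler and $\theta$ is closed and semipositive with $\int\theta^n>0$. His method gives $\Delta\varphi=O(e^{-\psi_2})$ locally on the ample locus; see also [BBEGZ, Appendix B]. By Skoda's theorem and Sobolev embedding, $\varphi$ is then $C^{1,\gamma}$ where $\nu(\psi_2,\cdot)<(1-\gamma)/n$. The strongest later results that I know are the following.

* **Big classes on Kähler manifolds.** For smooth positive $f$, smoothness on the ample locus was proved in [BEGZ] when the class is nef. Guyett and Mc Gowan [GM] recently removed nefness. They prove $C^{2,\alpha}$ regularity on a Zariski open set $U$ when $\log f$ is locally Hölder on $U$, and either $\psi_2$ is locally bounded on $U$ or $\Delta\log f$ has a weighted lower bound. This does not cover Păun's densities, whose poles may be dense.
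* **Hermitian manifolds.** For semipositive big $\theta$, smoothness on the regular locus of the data is due to Guedj–Lu [GL] and Badiane–Lu–Zeriahi [BLZ]. For general big $\theta$, solutions exist [BGL] and are Hölder continuous on the ample locus [D1]. Higher regularity is stated as an open problem in [D1].
* **Prescribed singularities.** On Kähler manifolds, solutions exist by Darvas–Di Nezza–Lu [DDL]. For non-analytic singularity types I know only of continuity results, such as [D2].

### Setting

A quasi-psh function $\chi\le0$ is of **Hölder type** if there are $\alpha,C>0$ with
$$\chi(y)\le\max\{\chi(x),\ \alpha\log\operatorname{dist}(x,y)\}+C\qquad(x,y\in X).\tag{2}$$
This condition is unchanged by adding a bounded function. It holds whenever $e^\chi$ is Hölder continuous, the condition used for envelopes in [RW]. Examples are $\chi=0$, analytic singularities, and functions locally equal to $\log\sum|h_k|^{a_k}+O(1)$ with $h_k$ holomorphic and $a_k>0$ real.

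A **barrier** is a quasi-psh function $\rho\le\chi$ such that $\theta+dd^c\rho\ge\delta\omega$ for some $\delta>0$. We assume that a barrier exists. Let $\operatorname{Amp}(\theta,\chi)$ be the set of points where some barrier has Lelong number zero. For $\chi$ of Hölder type this set is Zariski open (Lemma 4). For $\chi=0$ it is the usual ample locus. Put
$$P_\theta[\chi]=\big(\sup\{v\ \theta\text{-psh}:\ v\le0,\ v\le\chi+O(1)\}\big)^*.$$

A **solution of type $\chi$** is a $\theta$-psh function $\varphi=P_\theta[\chi]+O(1)$ that satisfies (1) on $\operatorname{Amp}(\theta,\chi)$, where it is locally bounded. Type $0$ means minimal singularities. After multiplying $f$ by a suitable constant, solutions exist if $\omega$ and $\theta$ are closed [BEGZ, DDL], and for any $\omega,\theta$ if $\chi=0$ [BGL]. Păun's setting is a special case of $\chi=0$, with a barrier provided by [DP].

### Results

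**Theorem A.** *Let $\chi$ be of Hölder type and let $\varphi$ be a solution of type $\chi$. Then $dd^c\varphi$ has locally integrable coefficients on $\operatorname{Amp}(\theta,\chi)$. For every barrier $\rho$ there are constants $A,C$ such that, almost everywhere,*
$$0\le\theta+dd^c\varphi\le C\,e^{-\psi_2-A\rho}\,\omega .$$

**Theorem B.** *Under the same hypotheses, the following hold in $\operatorname{Amp}(\theta,\chi)$.*

1. *For $1<q<\infty$, $\varphi\in W^{2,q}_{\rm loc}$ wherever $e^{-q\psi_2}$ is locally integrable.*
2. *For $0<\gamma<1$, $\varphi\in C^{1,\gamma}_{\rm loc}$ outside the analytic set $\{\nu(\psi_2,\cdot)\ge1-\gamma\}$.*
3. *At every point where $\psi_1+\psi_2>-\infty$, $\varphi$ has a second-order Taylor expansion and (1) holds pointwise. The real Hessian is locally bounded on each set $\{\psi_1+\psi_2\ge-M\}$.*
4. *If $\psi_1,\psi_2$ are locally bounded on an open set $U$, then $\varphi\in C^{1,1}_{\rm loc}(U)$. If they are also continuous, then $\varphi\in C^2(U)$.*
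5. *If $\psi_1,\psi_2$ are locally bounded on $U$ and $\psi_1-\psi_2\in C^\beta_{\rm loc}(U)$ with $0<\beta<1$, then $\varphi\in C^{2,\beta'}_{\rm loc}(U)$ for all $\beta'<\beta$. If moreover $\psi_1-\psi_2$ is smooth on $U$, so is $\varphi$.*

**Theorem C.** *Let $X=\mathbb P^2$ and $\theta=\omega=dd^c\log(1+|z|^2)$. There is an $\omega$-psh function $\chi\le0$ with $e^\chi$ continuous, a single pole at $0\in\mathbb C^2$, and $\operatorname{Amp}(\omega,\chi)=\mathbb P^2\setminus\{0\}$, together with a solution $\varphi$ of type $\chi$ for a constant $f>0$, such that*
$$\varphi(z_1,z_2)-\varphi(0,z_2)\ge\frac{c_0}{|\log|z_1||}$$
*for some $c_0>0$ and all small nonzero $z_1,z_2$. In particular, $\varphi$ is not locally Hölder continuous on $\operatorname{Amp}(\omega,\chi)$.*

**What is new.** Theorem A is new in three separate directions: non-closed big forms, non-analytic prescribed singularities, and general Păun densities in non-nef big classes. With B(5), it settles the Hermitian problem stated in [D1] and recovers the quasi-psh criterion of [GM]. To my knowledge, B(2)–(4) are new even for a Kähler form $\theta$. Note that B(4) requires no Hölder or Dini condition. The threshold in B(2) is sharp, and the poles of $\psi_2$ must be excluded in B(3); see §5. I do not know whether the real Hessian stays bounded near the poles of $\psi_1$ when $\psi_2=0$.

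**Method.** A non-nef class cannot be approximated by Kähler classes, and [GM] uses Dirichlet problems on an exhaustion instead. We stay on $X$ and give up closedness. We modify $\theta$ in a thin neighbourhood of the poles of a barrier $\rho$, so that the equation has a smooth solution. As in [GM], the approximation creates derivatives of size $e^{-N\rho}$. In the Laplacian estimate these appear only divided by the trace being estimated, so they are harmless.

## 2. Tools

We use the standard theory of psh functions, including compactness, Skoda's integrability theorem and the Ohsawa–Takegoshi theorem. Every quasi-psh function on $X$ is a decreasing limit of smooth $C\omega$-psh functions for some $C$ [BK]. We also use the following results, in which $\Theta$ is any smooth real $(1,1)$-form.

**(T1)** [KN, GL] For locally bounded $\Theta$-psh $u$, the Bedford–Taylor measure $(\Theta+dd^cu)^n$ is positive and does not charge pluripolar sets. It is continuous along locally bounded monotone limits and along locally uniform limits. Two positive currents of this form satisfy $(T+T')^n\ge T^n+T'^n$. Moreover,
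$$(\Theta+dd^c\max(u,v))^n\ge\mathbf 1_{\{v>u\}}(\Theta+dd^cv)^n+\mathbf 1_{\{v\le u\}}(\Theta+dd^cu)^n.$$

**(T2)** [KN, Corollary 3.4] If $u,v$ are bounded and $\Theta$-psh on a coordinate ball, agree near its boundary, and $(\Theta+dd^cv)^n\ge(\Theta+dd^cu)^n$, then $v\le u$. (One reduces to $\Theta>0$ by adding a multiple of $dd^c|z|^2$.)

**(T3)** [GL, Lemma 2.1] Given $\delta>0$, there is $c>0$ with the following property. If $g\ge0$ and $\|g\|_p\le1$, there is a $\delta\omega$-psh function $w$ on $X$ with $-1\le w\le0$ and $(\delta\omega+dd^cw)^n\ge cg\,\omega^n$.

**(T4)** [Ch] If $\Theta+dd^cb>0$ for some $b\in C^\infty(X)$, and $G\in C^\infty(X)$, there is a smooth $u$ with $\Theta+dd^cu>0$ and $(\Theta+dd^cu)^n=e^{u+G}\omega^n$.

**(T5)** [De, Proposition 3.7] If $\psi$ is $\Theta$-psh on $X$, there are functions $\psi^{(m)}\ge\psi$ with analytic singularities, smooth off their poles, such that $\nu(\psi^{(m)},\cdot)\le\nu(\psi,\cdot)$ and $\Theta+dd^c\psi^{(m)}\ge-\varepsilon_m\omega$ with $\varepsilon_m\to0$. For small $r$ they satisfy
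$$\psi^{(m)}(x)\le\sup_{B(x,r)}\psi+\frac Cm|\log r|+C_m .$$

**Lemma 1.** *Let $u,v$ be locally bounded $\Theta$-psh functions on an open set $U$, with $\Theta+dd^cv\ge\varepsilon\omega$ for some $\varepsilon>0$. Suppose that $\{v>u\}\Subset U$ and that $(\Theta+dd^cu)^n\le(\Theta-\varepsilon\omega+dd^cv)^n$ on $\{v>u\}$. Then $v\le u$.*

*Proof.* Suppose $m=\sup(v-u)>0$. Take a coordinate ball $\{|z|<r\}\Subset U$ centred at a limit point of a maximizing sequence. Choose $\tau>0$ with $\tau dd^c|z|^2\le\varepsilon\omega$ and $\tau r^2/4<m$, and put
$$v'=v-\tau|z|^2-m+\tau r^2/4 .$$
The set $\{v'>u\}$ is nonempty and lies in $\{v>u\}\cap\{|z|<r/2\}$. By (T1), the Monge–Ampère measure of $\max(u,v')$ dominates that of $u$. So (T2) gives $v'\le u$, a contradiction. ∎

## 3. Singularities of Hölder type

**Lemma 2.** *If $\sigma$ is of Hölder type, there are constants $C,N$ and smooth functions $\sigma_\ell$, $\ell\ge1$, with*
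$$|\sigma_\ell-\max(\sigma,-\ell)|\le C,\qquad dd^c\sigma_\ell\ge-C\omega,\qquad\|\sigma_\ell\|_{C^4}\le Ce^{N\ell}.$$

*Proof.* By (2), the values of $\max(\sigma,-\ell)$ at two points within distance $e^{-\ell/\alpha}$ differ by at most $C$. Convolve this function, in each chart of a finite atlas, at a small fixed multiple of that scale. The resulting functions $g_k$ satisfy the three estimates locally.

Choose smooth $\xi_k$ supported in the charts with $\sum\xi_k^2=1$, and set $\sigma_\ell=\log\sum\xi_k^2e^{g_k}$. The differences $g_k-g_l$ are uniformly bounded, so the first and third estimates persist. By convexity of log-sum-exp,
$$dd^c\sigma_\ell\ge\sum_{\xi_k\ne0}p_k\,(dd^cg_k+dd^c\log\xi_k^2),\qquad p_k=\xi_k^2e^{g_k-\sigma_\ell}\le C\xi_k^2 .$$
Since $\xi_k^2\,dd^c\log\xi_k^2\ge-C\omega$, the second estimate follows. ∎

The next lemma is a form of the tameness of exponentially Hölder weights observed in [BFJ].

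**Lemma 3.** *Let $\chi$ be of Hölder type and let $K,\varepsilon>0$. There is $C$ such that every $K\omega$-psh $v\le0$ with $v\le\chi+O(1)$ satisfies $v\le(1-\varepsilon)\chi+C$.*

*Proof.* Work on coordinate balls $B''\Subset B'\Subset B$. After adding a fixed smooth function, $v$ is psh and nonpositive on $B$. Fix $m>n/(\alpha\varepsilon)$.

Let $\mathcal H$ be the space of holomorphic $h\in L^2(B)$ for which $|h|^2e^{-2m\chi}$ is locally integrable. It is closed in $L^2(B)$, because ideals of holomorphic germs are closed under locally uniform convergence. The closed graph theorem gives
$$\int_{B'}|h|^2e^{-2m\chi}\le C\int_B|h|^2\qquad(h\in\mathcal H).$$

Let $x\in B''$ with $v(x)>-\infty$. By Ohsawa–Takegoshi there is a holomorphic $h$ with $|h(x)|=e^{mv(x)}$ and $\int_B|h|^2e^{-2mv}\le C$. Then $h\in\mathcal H$ and $\int_B|h|^2\le C$. By (2), $\chi\le\chi(x)+C$ on the ball about $x$ of radius $r=ce^{\chi(x)/\alpha}$, where $c>0$ is small and fixed. The mean value inequality gives
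$$e^{2mv(x)}\le Cr^{-2n}e^{2m\chi(x)}\le Ce^{(2m-2n/\alpha)\chi(x)} .$$
All constants are independent of $v$ and $x$, so the lemma follows. ∎

**Lemma 4.** *Let $\chi$ be of Hölder type and let $\rho_0$ be a barrier. There is a barrier $\rho\ge4\rho_0-C$ with analytic singularities, smooth off its polar set $Z\subset\{\nu(\rho_0,\cdot)>0\}$, such that $\rho/(1+\eta)$ is also a barrier for some $\eta>0$.*

*Proof.* A barrier multiplied by a number slightly larger than $1$ is still a barrier. Apply (T5) to such a multiple $\psi=(1+\eta_0)\rho_0$, taking $r=ce^{\chi(x)/\alpha}$. By (2),
$$\psi^{(m)}\le\Big(1+\eta_0-\frac{C}{m\alpha}\Big)\chi+C_m' .$$
Thus $\psi^{(m)}-C_m'$ is a barrier for large $m$. Take $\rho=(1+\eta)(\psi^{(m)}-C_m')$ with $\eta$ small. ∎

In particular, $\operatorname{Amp}(\theta,\chi)$ is the union of the sets $X\setminus Z$. It is therefore Zariski open, and $P_\theta[\chi]$ is locally bounded on it.

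## 4. Proof of Theorem A

It suffices to treat a barrier $\rho$ as in Lemma 4. Put $\Omega=X\setminus Z$ and fix $\delta>0$ with $\theta+dd^c\rho\ge2\delta\omega$. After adding a constant to $\varphi$,
$$\rho\le(1+\eta)\chi,\qquad\rho\le\frac{\rho}{1+\eta}\le\varphi,\qquad\varphi\le(1-\varepsilon)\chi+C_\varepsilon\quad(0<\varepsilon<1).\tag{3}$$
The last inequality is Lemma 3 applied to the functions defining $P_\theta[\chi]$. Below, $j$ is a large integer, and constants are independent of $j$ unless stated otherwise.

### Step 1. Modifying the form

Let $r_j$ be the smoothing of $\rho$ from Lemma 2 at level $\ell=3j$. Let $a_j$ be the smoothing of $\chi$ at level $\ell=7j^2$. Choose $K,K'>0$ so that $\chi$ and all $a_j$ are $K\omega$-psh and $\theta+(K'-K)\omega\ge2\delta\omega$.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$s_j=\zeta(-r_j/j),\qquad\kappa_j=\zeta(-a_j/j^2),\qquad
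\Theta_j=\theta+K's_j\,\omega-\kappa_j\,(K\omega+dd^ca_j).$$
The second term of $\Theta_j$ supplies positivity near $Z$. The third will force the prescribed poles, and it vanishes if $\chi=0$.

We have $\rho\le-j+C$ on $\operatorname{supp}s_j$, and $\rho\le\chi\le-j^2+C$ on $\operatorname{supp}\kappa_j$. Hence $\Theta_j=\theta$ on any given compact subset of $\Omega$ for large $j$. By Lemma 2, there is $N>0$ with
$$\Theta_j\le C\omega,\qquad|\Theta_j|+|\nabla\Theta_j|+|\nabla^2\Theta_j|\le Ce^{-N\rho}.\tag{4}$$

Let $b_j$ be a regularized maximum of $\rho$ and $a_j-4j$. We choose it to exceed the true maximum by at most $1$, and to equal it where the two entries differ by at least $1$. Then $b_j$ is smooth on $X$. We claim that
$$\Theta_j+dd^cb_j\ge2\delta\omega.\tag{5}$$
It suffices to check this for each entry on the set where that entry contributes.

* The open set $D_j=\{a_j<-j^2/2\}$ contains $\operatorname{supp}\kappa_j$. On $D_j$ we have $\chi\le-j^2/2+C$, so $\rho-a_j\le\eta\chi+C<-4j-1$. Thus $\kappa_j=0$ wherever $\rho$ contributes, and there $\Theta_j+dd^c\rho\ge2\delta\omega$.
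* Where $a_j-4j\ge\rho-1$, we have $\rho\le-4j+C$. So $r_j\le-2j$ and $s_j=1$. There
$$\Theta_j+dd^ca_j=\theta+(K'-K)\omega+(1-\kappa_j)(K\omega+dd^ca_j)\ge2\delta\omega .$$

### Step 2. Smooth approximate solutions

Choose smooth $C\omega$-psh functions $\psi_{1,j},\psi_{2,j},\varphi_j$ decreasing to $\psi_1,\psi_2,\varphi$. Since $e^{\psi_1-\psi_{2,j}}$ increases to $f$, we may pass to a subsequence of the $\psi_{1,j}$ so that
$$f_j:=e^{\psi_{1,j}-\psi_{2,j}}\to f\quad\text{in }L^p\text{ and almost everywhere}.$$
By repeating terms of the sequence $\varphi_j$, we may assume $\varphi_j\ge-j$. Together with (3), this gives $b_j\le\varphi_j+C$.

By (5) and (T4), there are smooth $u_j$ with
$$\omega_j:=\Theta_j+dd^cu_j>0,\qquad\omega_j^n=e^{u_j-\varphi_j}f_j\,\omega^n .$$
The factor $e^{u_j-\varphi_j}$ serves to select the given solution, as in [BLZ]. We claim that
$$b_j-C_1\le u_j\le C.\tag{6}$$

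For the lower bound, (T3) gives $\delta\omega$-psh functions $-1\le w_j\le0$ with $(\delta\omega+dd^cw_j)^n\ge cf_j\omega^n$. Put $v=b_j+w_j-C'$. If $C'$ is large, then $e^{u_j-\varphi_j}\le e^{b_j-\varphi_j-C'}\le c$ on $\{v>u_j\}$. By (5), Lemma 1 applies on $X$ and gives $v\le u_j$.

For the upper bound, $u_j$ is $C\omega$-psh by (4), so $u_j-\sup u_j$ is bounded in $L^1$. The arithmetic–geometric mean inequality and Stokes' theorem give
$$\int(e^{u_j-\varphi_j}f_j)^{1/n}\omega^n\le\int\omega_j\wedge\omega^{n-1}\le C+\int(u_j-\sup u_j)\,dd^c\omega^{n-1}\le C .$$
By Jensen's inequality $\int u_j\,\omega^n\le C$. Hence $\sup u_j\le C$.

After passing to a subsequence, $u_j$ converges in $L^1$ and almost everywhere to a quasi-psh function $u$. It satisfies $\theta+dd^cu\ge0$ on $\Omega$, hence on $X$.

### Step 3. The limit has the prescribed poles

We show that
$$u\le(1-\varepsilon)\chi+C_\varepsilon\qquad\text{for all }0<\varepsilon<1.\tag{7}$$
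Put $h_j=(1-\varepsilon)\chi-4\varepsilon j^2$. On $\{a_j>-6j^2\}$ we have $|a_j-\chi|\le C$, so
$$h_j-a_j=-\varepsilon(a_j+4j^2)+O(1).$$
For large $j$, it follows that $h_j<a_j$ on $\{a_j>-3j^2\}$ and $h_j>a_j$ on $\{-6j^2<a_j<-5j^2\}$. We can therefore define a $K\omega$-psh function on $X$ by
$$\tilde a_j=\max(a_j,h_j)\ \text{ on }\{a_j>-6j^2\},\qquad\tilde a_j=h_j\ \text{ on }\{a_j<-5j^2\}.$$

Let $\tilde u_j=u_j-a_j+\tilde a_j$. It equals $u_j$ on $\{a_j>-3j^2\}$. On $\{a_j<-2j^2\}$ we have $\kappa_j=1$, so $u_j-a_j$ is $C\omega$-psh there. Thus $\tilde u_j$ is $C\omega$-psh on all of $X$.

On any compact subset of $\Omega$, we have $\tilde u_j=u_j\le C$ for large $j$. By compactness of normalized $C\omega$-psh functions, $\sup_X\tilde u_j\le C$. Also $\tilde u_j\le(1-\varepsilon)\chi+O(1)$, with a constant depending on $j$. Lemma 3, applied to $(1-\varepsilon)\chi$, gives the uniform bound $\tilde u_j\le(1-\varepsilon)^2\chi+C_\varepsilon$. Letting $j\to\infty$ proves (7), since $\varepsilon$ is arbitrary.

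### Step 4. The limit is $\varphi$

Fix $0<\varepsilon<1$. By (3) and (7),
$$(1-\varepsilon)v+\varepsilon\rho\le(1+\varepsilon\eta/2)\chi+C_\varepsilon\qquad\text{for }v\in\{\varphi,u\}.\tag{8}$$

*Proof that $u\ge\varphi$.* Let $w_j$ now be given by (T3) for $g_j=|f_j-f|/\|f_j-f\|_p$, with $g_j=0$ if $f_j=f$. Put
$$V_j=(1-\varepsilon)\varphi+\varepsilon(\rho+w_j)+n\log(1-\varepsilon).$$
By (6), $u_j\ge\chi-4j-C$. So (8) gives, on $D_j\cap\Omega$ and for large $j$,
$$V_j-u_j\le\tfrac12\varepsilon\eta\chi+4j+C_\varepsilon<0 .$$
Also $V_j\to-\infty$ at $Z$. Hence $\{V_j>u_j\}$ is relatively compact in $U=\Omega\setminus\operatorname{supp}\kappa_j$.

On $U$ we have $\Theta_j\ge\theta$. By (T1), for large $j$,
$$(\Theta_j-\varepsilon\delta\omega+dd^cV_j)^n\ge\big((1-\varepsilon)^nf+c\,\varepsilon^ng_j\big)\omega^n\ge(1-\varepsilon)^nf_j\,\omega^n .$$
On $\{V_j>u_j\}$ we have $e^{u_j-\varphi_j}\le e^{V_j-\varphi}\le(1-\varepsilon)^n$. Lemma 1 gives $V_j\le u_j$. Letting $j\to\infty$ and then $\varepsilon\to0$ yields $u\ge\varphi$.

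*Proof that $u\le\varphi$.* On a relatively compact open subset of $\Omega$, the functions $(\sup_{j\ge k}u_j)^*$ are $\theta$-psh for large $k$ and decrease to $u$. By (T1), their Monge–Ampère measures dominate $\inf_{j\ge k}(e^{u_j-\varphi_j}f_j)\,\omega^n$. Hence
$$(\theta+dd^cu)^n\ge e^{u-\varphi}f\,\omega^n\quad\text{on }\Omega .$$

Put $V=(1-\varepsilon)u+\varepsilon\rho+n\log(1-\varepsilon)$. Since $\rho\le\varphi\le u$, on $\{V>\varphi\}$ we have
$$(\theta-\varepsilon\delta\omega+dd^cV)^n\ge(1-\varepsilon)^ne^{u-\varphi}f\omega^n\ge e^{V-\varphi}f\omega^n\ge(\theta+dd^c\varphi)^n .$$

By (8), the $\theta$-psh function $V'=(1-\varepsilon/2)u+\varepsilon\rho/2$ is at most $\chi+O(1)$. The definition of $P_\theta[\chi]$ then gives $V'\le\varphi+O(1)$. With $\lambda=\varepsilon/(2-\varepsilon)$ we have $V=(1-\lambda)V'+\lambda\rho+\text{const}$. Hence
$$V-\varphi\le\lambda(\rho-\varphi)+O(1)\le\frac{\lambda\eta}{1+\eta}\rho+O(1),$$
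which tends to $-\infty$ at $Z$. Lemma 1 on $\Omega$ gives $V\le\varphi$. Letting $\varepsilon\to0$ yields $u\le\varphi$.

### Step 5. The Laplacian estimate

Set $\Psi=\psi_{2,j}+\varphi_j-C\le0$. Then $\omega_j^n=e^F\omega^n$ with $F=u_j+\psi_{1,j}-\Psi-C$. Write
$$t=\operatorname{tr}_\omega\omega_j,\qquad S=\operatorname{tr}_{\omega_j}\omega,\qquad\Delta=\operatorname{tr}_\omega dd^c,\qquad L=\operatorname{tr}_{\omega_j}dd^c,\qquad B=e^{-N\rho}.$$
Note that $tS\ge1$. Norms of gradients are taken with respect to $\omega_j$. We first show that on $\Omega$
$$L\log t\ge\frac{\Delta F}{t}-CS-\frac{CB}{t}\Big(S+\sqrt S\,|\partial\log t|\Big).\tag{9}$$

Let $g,\tilde g$ be the matrices of $\omega,\omega_j$. At a given point, use the coordinates of Guan–Li [GuL], in which $g_{k\bar l}=\delta_{kl}$, $\partial_ig_{k\bar k}=0$ for all $i,k$, and $\tilde g=\operatorname{diag}(\lambda_i)$. They are obtained from a fixed atlas by uniformly bounded linear and quadratic changes. By (4),
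$$\partial_i\tilde g_{k\bar l}=\partial_k\tilde g_{i\bar l}+O(B),\qquad\partial_i\partial_{\bar i}\tilde g_{k\bar k}=\partial_k\partial_{\bar k}\tilde g_{i\bar i}+O(B).$$
Differentiating $t=g^{k\bar l}\tilde g_{k\bar l}$ twice therefore gives
$$Lt\ge\sum_{i,k}\frac{\partial_k\partial_{\bar k}\tilde g_{i\bar i}}{\lambda_i}-C\sum_i\sum_{k\ne l}\frac{|\partial_k\tilde g_{i\bar l}|}{\lambda_i}-CtS-CBS .$$
Differentiating $\log\det\tilde g=F+\log\det g$ twice gives
$$\sum_{i,k}\frac{\partial_k\partial_{\bar k}\tilde g_{i\bar i}}{\lambda_i}\ge\Delta F-C+\sum_{i,k,l}\frac{|\partial_k\tilde g_{i\bar l}|^2}{\lambda_i\lambda_l}.$$
The squares with $k\ne l$ absorb the linear terms, at a cost of $C\sum_{i,l}\lambda_l/\lambda_i=CtS$. For the squares with $k=l$, Cauchy–Schwarz gives
$$\sum_k\frac{|\partial_k\tilde g_{i\bar k}|^2}{\lambda_k}\ge\frac1t\Big|\sum_k\partial_k\tilde g_{i\bar k}\Big|^2=\frac{|\partial_it+O(B)|^2}{t}\ge\frac{|\partial_it|^2-CB|\partial_it|}{t}.$$
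Since $L\log t=Lt/t-|\partial t|^2/t^2$ and $\sum_i|\partial_it|/\lambda_i\le\sqrt S\,|\partial t|$, inequality (9) follows.

Now define on $\Omega$
$$W=A(u_j-b_j+C_1)-\Psi-2N\rho,\qquad H=\log t-W+e^{-W}.$$
Including $\Psi$ in the test function is Păun's device. The convex correction $e^{-W}$ is in the spirit of Phong–Sturm [PS]. By (6),
$$W\ge-\Psi-2N\rho\ge0 .$$
So $H\to-\infty$ at $Z$, and $H$ attains its maximum at a point of $\Omega$. We work at that point.

If $t\le e^W$, then $H\le1$. Suppose instead that $t>e^W$. Then $B/t\le e^{-W/2}$. Since $\partial\log t=(1+e^{-W})\partial W$,
$$\frac{CB}{t}\Big(S+\sqrt S\,|\partial\log t|\Big)\le CS+e^{-W}|\partial W|^2 .$$

Choose $C_2$ with $C_2\omega+dd^c\Psi\ge0$, and let $\Gamma=\operatorname{tr}_{\omega_j}(C_2\omega+dd^c\Psi)\ge0$. The functions $u_j,\psi_{1,j},\rho$ are $C\omega$-psh, and $\Delta\Psi\le t\Gamma$. Using (5), we obtain
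$$\frac{\Delta F}{t}\ge-CS-\Gamma,\qquad-LW\ge(2A\delta-C)S+\Gamma-An .$$
Insert these estimates and (9) into
$$0\ge LH=L\log t-(1+e^{-W})LW+e^{-W}|\partial W|^2 .$$
The gradient terms cancel, and we get
$$0\ge-C_3S-\Gamma+(1+e^{-W})\big((2A\delta-C_3)S+\Gamma-An\big),$$
with $C_3$ independent of $A$ and $j$. Fix $A$ with $2A\delta\ge2C_3+1$. Then $S\le2An$, and so
$$t\le nS^{n-1}e^F\le Ce^{-\Psi}\le Ce^W .$$

In both cases $\max H\le C$, so $t\le Ce^W$ throughout $\Omega$. Since $u_j\le C$, $b_j\ge\rho$ and $\Psi\ge\psi_2+\rho-C$, we conclude that
$$0<\omega_j\le Ce^{-\psi_2-(A+2N+1)\rho}\,\omega.\tag{10}$$

### Step 6. Passing to the limit

Let $Y$ be the proper analytic set where $e^{-\psi_2}$ is not locally integrable. By Step 4, $\omega_j\to\theta+dd^c\varphi$ weakly on $\Omega$. So (10) passes to the limit on $\Omega\setminus Y$. Since $\varphi$ is locally bounded on $\operatorname{Amp}(\theta,\chi)$, the current $dd^c\varphi$ has no mass there on $Y\cup Z$. This proves Theorem A. ∎

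## 5. Proof of Theorem B

Work in a coordinate ball $B_4\Subset\operatorname{Amp}(\theta,\chi)$ on which some barrier is bounded. After adding smooth functions to $\psi_1,\psi_2$, we may assume that they are psh and negative, and that the matrix $T=(\theta_{k\bar l}+\varphi_{k\bar l})$ satisfies
$$T\ge0,\qquad\operatorname{tr}T\le Ce^{-\psi_2},\qquad\det T=e^{\psi_1-\psi_2}.\tag{11}$$
The last equation holds in the Bedford–Taylor sense. By mollification, it holds almost everywhere wherever $\varphi\in W^{2,q}_{\rm loc}$ with $q>2n$. In this section $\Delta$ is the Euclidean Laplacian.

Part (1) follows from (11) and the Calderón–Zygmund estimate.

### Part (2)

Let $\beta=1-\gamma$ and suppose $\nu(\psi_2,x)<\beta$. The function $m(y,r)=\sup_{B(y,r)}\psi_2$ is continuous in $y$, and convex and increasing in $\log r$. Its slope tends to $\nu(\psi_2,y)$ as $r\to0$. Hence there is $r_0$ such that the slope is at most $\beta$ for all $r\le r_0$ and all $y$ near $x$.

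It follows that $m(y,r)\ge\beta\log r-C$. It also follows that the functions $v_{y,r}(z)=\psi_2(y+rz)-m(y,r)$ satisfy
$$\sup_{B_1}v_{y,r}=0,\qquad v_{y,r}(z)\le\beta\log^+|z|\quad(|z|<r_0/r).$$

Any sequence of these functions with $r\to0$ has a subsequence converging in $L^1_{\rm loc}$ to a psh function $v\le\beta\log^+|z|$ on $\mathbb C^n$. All Lelong numbers of $v$ are at most $\beta<1$, so $e^{-2v}$ is locally integrable by Skoda's theorem. By the Demailly–Kollár theorem [DK, Main Theorem 0.2], $e^{-v_{y,r}}\to e^{-v}$ in $L^1(B_1)$ along the subsequence. Thus $\int_{B_1}e^{-v_{y,r}}$ is uniformly bounded for small $r$, and (11) gives
$$\int_{B(y,r)}|\Delta\varphi|\le Cr^{2n-\beta}.$$

Locally, $\varphi$ is the Newton potential of $\Delta\varphi$ plus a harmonic function. The first and second derivatives of the Newton kernel are $O(|z|^{1-2n})$ and $O(|z|^{-2n})$. Summing over dyadic radii $r$, with $s=|y-y'|$, gives
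$$|\nabla\varphi(y)-\nabla\varphi(y')|\le C\sum_{r\le s}r^{1-\beta}+Cs\sum_{r>s}r^{-\beta}\le Cs^\gamma .$$

### Parts (3) and (4)

The key observation is that a psh function has summable mean oscillations over dyadic balls centred at any point where it is finite. We combine this with Caffarelli's perturbation method [CC].

Fix $x\in B_1$ with $(\psi_1+\psi_2)(x)\ge-M$. Constants may depend on $M$, but not on $x$. For $r\le1$, put
$$m_i(r)=\sup_{B(x,r)}\psi_i,\qquad d(r)=\sum_{i=1}^2\big(m_i(2r)-m_i(r)\big),\qquad D(r)=\sum_{i=1}^2\big(m_i(2r)-\psi_i(x)\big).$$
By telescoping and upper semicontinuity,
$$\sum_{k\ge0}d(2^{-k}r)=D(r)\le M,\qquad D(r)\to0\ \text{ as }r\to0.\tag{12}$$
By convexity, $d$ is increasing. So $d(2^{-k})\le M/(k+1)$, and $d(r)\to0$ uniformly in $x$.

On $B(x,r)$ let $E=\sum_i(m_i(2r)-\psi_i)\ge0$. If $d(r)=0$, then $E=0$ by the maximum principle. Otherwise each function $(\psi_i(x+rz)-m_i(2r))/d(r)$ is psh and nonpositive on $B_2$, with supremum at least $-1$ on $B_1$. Uniform Skoda integrability for this compact family shows that the average of $e^{cE/d(r)}$ over $B(x,r)$ is at most $C$, where $c,C$ depend only on $n$.

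Fix $q=2n+1$, and write $\|\cdot\|_{q,r}$ for the $L^q$ norm on $B(x,r)$ with respect to normalized volume. By Cauchy–Schwarz, there is $r_0=r_0(M)$ such that
$$\|e^E\|_{q,r}\le C,\qquad\|Ee^E\|_{q,r}\le C\,d(r)\qquad(r\le2r_0).\tag{13}$$
Since $e^{-\psi_2}\le e^{M+E}$, part (1) gives $\varphi\in W^{2,q}(B(x,r_0))$.

*A uniformly elliptic operator.* Where $E\le1$ we have $-M-1\le\psi_i\le0$. By (11), the eigenvalues of $T$ then lie in a fixed interval $[\Lambda^{-1},\Lambda]$. In the spirit of Y. Wang [W], define for Hermitian matrices $H$
$$\mathcal F(H)=\inf\Big\{\tfrac1n\operatorname{tr}(AH):\ A=A^*,\ \det A=1,\ \Lambda^{-2}I\le A\le\Lambda^2I\Big\}.$$
Then $\mathcal F(H)=(\det H)^{1/n}$ if the eigenvalues of $H$ lie in $[\Lambda^{-1},\Lambda]$. Also $0\le\mathcal F(H)\le\operatorname{tr}H/n$ whenever $H\ge0$.

Put $c_r=e^{(m_1(2r)-m_2(2r))/n}$. Treating $\{E\le1\}$ and $\{E>1\}$ separately, we get $|\mathcal F(T)-c_r|\le CEe^E$. The operator
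$$\mathcal G(D^2\varphi)=\mathcal F\big(\theta_{k\bar l}(x)+\varphi_{k\bar l}\big)$$
is concave and uniformly elliptic in the real Hessian. Since $\theta$ is smooth, (13) yields
$$\|\mathcal G(D^2\varphi)-c_r\|_{q,r}\le C(d(r)+r)\qquad(r\le r_0).\tag{14}$$

*Iteration.* Let
$$e(r)=\min_Q\ r^{-2}\sup_{B(x,r)}|\varphi-Q|,$$
where $Q$ runs over real polynomials of degree at most $2$. Let $h$ solve $\mathcal G(D^2h)=c_r$ in $B(x,r)$ with $h=\varphi$ on the boundary. It exists and is $C^2$ in the interior [CC, Chapters 6 and 9]. The Alexandrov–Bakelman–Pucci estimate and (14) give
$$\sup_{B(x,r)}|\varphi-h|\le Cr^2(d(r)+r).$$

Let $Q$ attain $e(r)$, and let $\mu=r^{-2}\sup_{B(x,r)}|h-Q|$. Touching $h-Q$ from above and below by paraboloids gives
$$\mathcal G(D^2Q-6\mu I)\le c_r\le\mathcal G(D^2Q+6\mu I).$$
So some $Q'=Q+s|z-x|^2$ with $|s|\le3\mu$ satisfies $\mathcal G(D^2Q')=c_r$. Then $h-Q'$ solves a concave equation with zero right-hand side, whose operator vanishes at $0$ and has the same ellipticity constants. The Evans–Krylov theorem [CC, Theorem 6.6] gives, for some $\alpha_0>0$,
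$$[D^2h]_{C^{\alpha_0}(B(x,r/2))}\le Cr^{-\alpha_0}\mu .$$

Comparing $\varphi$ with the Taylor polynomial of $h$ at $x$, we obtain for $\tau\le1/2$
$$e(\tau r)\le C\tau^{\alpha_0}e(r)+C\tau^{-2}(d(r)+r).$$
Fix $\tau$, a power of $1/2$, with $C\tau^{\alpha_0}\le1/2$. Then
$$e(\tau r)\le\tfrac12e(r)+C(d(r)+r).\tag{15}$$

Let $r_k=\tau^kr_0$. Since $e(r_0)\le C$, (15) shows that $e(r_k)\to0$ uniformly in $x$. By (12) it also gives
$$\sum_{l\ge k}e(r_l)\le C\epsilon_k,\qquad\epsilon_k:=e(r_k)+D(r_k)+r_k .$$
If $Q_k$ attains $e(r_k)$, then $|Q_{k+1}-Q_k|\le r_k^2(e(r_k)+e(r_{k+1}))$ on $B(x,r_{k+1})$. Summing the resulting bounds on the coefficients, we see that $Q_k$ converges to a polynomial $Q_x$ with
$$|D^2Q_x|\le C,\qquad\sup_{B(x,r_k)}|\varphi-Q_x|\le C\epsilon_k\,r_k^2.\tag{16}$$
Since $\epsilon_k\to0$, this is the Taylor expansion claimed in (3).

Subtract the affine part of $Q_x$ from $\varphi$ and rescale quadratically about $x$. By (16), the rescaled functions converge locally uniformly to the quadratic part of $Q_x$. By (13), their Monge–Ampère densities converge in $L^1(B_1)$ to $e^{\psi_1(x)-\psi_2(x)}$. Continuity of the Monge–Ampère operator shows that the equation holds at $x$. This proves (3).

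If $\psi_1,\psi_2$ are locally bounded, (16) holds at every point with locally uniform constants. So the second difference quotients of $\varphi$ are locally bounded, and $\varphi\in C^{1,1}_{\rm loc}$. If they are continuous, then $\epsilon_k\to0$ locally uniformly in $x$. Comparing $Q_x$ and $Q_y$ on $B(x,|x-y|)$ shows that $D^2Q_x$ is continuous in $x$, so $\varphi\in C^2$. This proves (4).

### Part (5)

Here $\mathcal F(T)=e^{(\psi_1-\psi_2)/n}$ almost everywhere locally, for suitable $\Lambda$. So (14) holds with $c_r=e^{(\psi_1-\psi_2)(x)/n}$ and with $r^\beta$ in place of $d(r)$. Then (15) gives $e(r)=O(r^{\beta_0})$ locally uniformly for some $\beta_0>0$. Thus $\varphi\in C^{2,\beta_0}_{\rm loc}$.

For small $\varepsilon>0$, the difference $\varphi(\cdot+y)-\varphi$ now solves a linear elliptic equation with uniformly $C^\varepsilon$ coefficients. Its right-hand side has $C^\varepsilon$ norm $O(|y|^{\beta-\varepsilon})$. Schauder estimates give $\varphi\in C^{2,\beta-\varepsilon}_{\rm loc}$. For smooth data, the usual bootstrap gives smoothness. ∎

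### Sharpness

On a compact Riemann surface, take $\psi_1$ constant and $\psi_2=(1-\gamma)\log|z|-\log(-\log|z|)$ near a point, with $\psi_2$ smooth elsewhere. The Lelong number is exactly $1-\gamma$, and $\int_{B_r}\Delta\varphi$ is comparable to $r^{1+\gamma}|\log r|$. For a $C^{1,\gamma}$ function, the divergence theorem would give $O(r^{1+\gamma})$. So the threshold in B(2) is sharp. Products give examples in every dimension.

If $\psi_1(x)>-\infty$ and $\psi_2(x)=-\infty$, Jensen's inequality shows that the average of $f$ over $B(x,r)$ tends to infinity as $r\to0$. A second-order expansion at $x$ would keep these averages bounded, by the rescaling argument above. So wherever $\psi_1$ is finite, the criterion in B(3) is necessary as well as sufficient.

## 6. Proof of Theorem C

The singularity we obtain resembles the local non-Dini examples of Wang–Wang [WW]. Here it is forced globally by an isolated pole.

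**The singularity type.** Let $c=1/4$. Let $\Pi\subset\mathbb R^2$ be the closed triangle with vertices $(0,0),(1,0),(0,1)$, with the corner at the origin rounded off by the quarter circle of centre $(c,c)$ joining $(0,c)$ to $(c,0)$. Let $h$ be the support function of $\Pi$. Then
$$h(a,b)=c\big(a+b+\sqrt{a^2+b^2}\big)\ \text{ if }a,b\le0,\qquad h(a,b)=\max(a,b)\ \text{ otherwise}.$$
Put $a=\log|z_1|^2$, $b=\log|z_2|^2$ and $U_0=\log(1+e^a+e^b)$.

The function $\chi=h-U_0\le0$ extends to an $\omega$-psh function on $\mathbb P^2$ that is finite and continuous away from $0$. Near $0$,
$$c\max(a,b)\le h\le(2-\sqrt2)\,c\max(a,b).$$
So $e^\chi$ is continuous and $\nu(\chi,0)>0$. Moreover $c\log\frac{|z|^2}{1+|z|^2}-C$ is a barrier. Hence $\operatorname{Amp}(\omega,\chi)=\mathbb P^2\setminus\{0\}$.

Let $v$ be one of the functions defining $P_\omega[\chi]$. The maximum of $v+U_0$ over torus orbits is a convex function of $(a,b)$. It is at most $h+O(1)$, so its subgradients lie in $\Pi$. Its value at the origin is at most $\log3$, so it is at most $h+\log3$. Therefore $\chi\le P_\omega[\chi]\le\chi+\log3$.

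**The solution.** Let $\mu=\lambda\det D^2U_0\,da\,db$, with $\lambda>0$ chosen so that the mass of $\mu$ is the area of $\Pi$. Since $\det D^2U_0=e^{a+b}/(1+e^a+e^b)^3$, all moments of $\mu$ are finite.

By Brenier's theorem [Br], there is a convex function $U$ on $\mathbb R^2$ whose gradient pushes $\mu$ to Lebesgue measure on $\Pi$. The gradient of its Legendre transform $G$ is the inverse transport. Since $\Pi$ is convex, all subgradients of $U$ lie in $\Pi$, and $\det D^2U=\mu$ in the sense of Alexandrov.

As in [BB], we note that
$$\int_\Pi|\nabla G|^8=\int|(a,b)|^8\,d\mu<\infty .$$
By Sobolev embedding, $G\in C^{3/4}(\Pi)$. In particular,
$$U(a,b)=\max_{p\in\Pi}\big(p_1a+p_2b-G(p)\big)=h(a,b)+O(1).\tag{17}$$
Thus $\varphi=U-U_0$ extends to an $\omega$-psh function with $\varphi=\chi+O(1)$. It satisfies $(\omega+dd^c\varphi)^2=\lambda\omega^2$ on $(\mathbb C^*)^2$. Since it is locally bounded on $\mathbb P^2\setminus\{0\}$, it satisfies the equation there too. So $\varphi$ is a solution of type $\chi$.

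**Failure of Hölder continuity.** Parametrize part of $\partial\Pi$ by $p(t)=(k(t),c+t)$ for $-c\le t\le1-c$. Here $k(t)=0$ for $t\ge0$, and $k(t)=c-\sqrt{c^2-t^2}\le t^2/c$ for $t\le0$. Put $g(t)=G(p(t))$.

Let $0<s\le c/2$ and $t\in\{0,-s\}$. The midpoint of $p(t-s)$ and $p(t+s)$ lies in $\Pi$, at distance $O(s^2)$ from $p(t)$. Since $G$ is convex and $C^{3/4}$,
$$2g(t)\le g(t-s)+g(t+s)+Cs^{3/2}.\tag{18}$$

Let $\sigma(s)=(g(-s)-g(0))/s$. Taking $t=-s$ in (18) gives $\sigma(s)\le\sigma(2s)+C\sqrt s$. So $\sigma$ is bounded above along the dyadic values $s=2^{-l}c$. Taking $t=0$ gives
$$\frac{g(s)-g(0)}{s}\ge-\sigma(s)-C\sqrt s .$$
Since $g$ is convex on $[0,1-c]$, there is therefore $R>0$ such that
$$g(t)\ge g(0)-Rt\quad(0\le t\le1-c),\qquad g(-s)\le g(0)+Rs\quad(s=2^{-l}c).$$

Let $b\le-R-1$. By (17) and the first inequality,
$$\lim_{a\to-\infty}U(a,b)=\max_{0\le t\le1-c}\big((c+t)b-g(t)\big)=cb-g(0).$$
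This limit is the value of the psh function $\varphi+\log(1+|z|^2)$ at $(0,z_2)$.

For $a\le-1$, choose a dyadic $s$ between $c/(4|a|)$ and $c/(2|a|)$. Testing (17) at $p(-s)$ and using the second inequality, we get
$$U(a,b)-\big(cb-g(0)\big)\ge s-\frac{s^2|a|}{c}\ge\frac s2\ge\frac{c}{8|a|}.$$
Finally, $\log(1+|z|^2)$ differs from its value at $(0,z_2)$ by $O(|z_1|^2)$. Theorem C follows. ∎
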